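\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathbf B}
\newcommand{\sconf}{s_{\mathrm{conf}}}

\title[The sharp threshold for the pathological set]{The sharp regularity threshold for the pathological set of the nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the defocusing equation $\partial_t^2u-\Delta u+|u|^{2\sigma}u=0$ on $\T^3$, $\frac12<\sigma\le2$, we determine the regularities $s\le1$ at which there are pathological data, that is, data whose regularizations by convolution generate solutions that are unbounded in $H^s$ in arbitrarily short time. Such data form a dense $G_\delta$ set if $s<\max\{\frac32-\frac1\sigma,1-\frac1{2\sigma}\}$, and do not exist otherwise. For $\sigma<1$ this threshold lies above the scaling exponent. For $\sigma\le1$ and $s>0$ the generic divergence takes place at every time $t\in(0,1]$. The construction also gives norm inflation between the scaling and the conformal exponents in every dimension $d\ge2$, a case left open by Christ, Colliander and Tao.
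\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the defocusing wave equation on $\T^3=(\R/2\pi\Z)^3$,
\begin{equation}\label{NLW}
\begin{cases}
\partial_t^2u-\Delta u+F(u)=0,\qquad F(u):=|u|^{2\sigma}u,\\
(u,\partial_tu)|_{t=0}=(f,g)\in\HH^s:=H^s(\T^3)\times H^{s-1}(\T^3),
\end{cases}
\end{equation}
with $u$ real-valued and $\frac12<\sigma\le2$. It is globally well-posed in the energy space $\HH^1$, and the regularity $\HH^2$ is propagated \cite{GV,Gr,SS}. Below the energy space, the scaling and the Lorentz symmetries single out the exponents
\[
s_c=\frac32-\frac1\sigma,\qquad \sconf=1-\frac1{2\sigma},\qquad s_*:=\max\{s_c,\sconf\}.
\]
Thus $s_*=\sconf$ for $\sigma\le1$ and $s_*=s_c$ for $\sigma\ge1$. Lindblad and Sogge \cite{LS} proved local well-posedness for $s\ge s_*$. For the focusing equation they showed that this is optimal, by applying the symmetries to a solution which blows up. No such solution is available for \eqref{NLW}. Christ, Colliander and Tao \cite{CCT} obtained norm inflation for $0<s<s_c$ from an ODE approximation (see also \cite{BT08}, and \cite{Xia} for inflation near arbitrary data), and ill-posedness for $s<\frac12-\frac1{2\sigma+1}$ from one dimensional solutions. They left open the rest of the region $\max\{0,s_c\}\le s<\sconf$. Negative regularities were completed for integer powers in \cite{FO}, where this gap is pointed out again.

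Fix $\rho\in C_c^\infty(\R^3)$ of integral one, let $\rho_\epsilon=\epsilon^{-3}\rho(\cdot/\epsilon)$, and let $u^\epsilon$ be the global solution of \eqref{NLW} with data $\rho_\epsilon*(f,g)$. For $1\le\sigma\le2$ and $1-\frac1\sigma<s<s_c$, the probabilistic theory \cite{BT14,OP,SX} provides a dense set of data, of full measure for suitable measures, for which the regularized solutions converge. Sun and Tzvetkov showed that the topologically generic behaviour is the opposite one.

\begin{thm}[\cite{ST}]\label{thm:ST}
Let $\frac12\le\sigma\le2$ and $\max\{0,\frac32-\frac2{2\sigma-1}\}<s<s_c$. The set of $(f,g)\in\HH^s$ such that $\limsup_{\epsilon\to0}\|u^\epsilon\|_{L^\infty([0,1];H^s)}=+\infty$ contains a dense $G_\delta$ set.
\end{thm}

Analogues for Schr\"odinger equations are due to Camps and Gassot \cite{CaGa} and, with a loss of regularity, to Carles and Gassot \cite{CG}. All these results rest on bubbles concentrating at a point, and so require $0<s<s_c$. In particular Theorem \ref{thm:ST} is void for $\sigma\le\frac23$.

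Our main result gives the exact range of $s$. We define the pathological set by
\[
\mathcal P^s:=\Big\{(f,g)\in\HH^s:\ \limsup_{\epsilon\to0}\|u^\epsilon\|_{L^\infty([0,T];H^s)}=+\infty\ \text{ for every }T>0\Big\}.
\]

\begin{thm}\label{thm:main}
Let $\frac12<\sigma\le2$ and $-\infty<s\le1$.
\begin{enumerate}
\item If $s<s_*$, then $\mathcal P^s$ is a dense $G_\delta$ subset of $\HH^s$. Moreover, for a dense set of data the upper limits in its definition are limits.
\item If $s\ge s_*$, then $\mathcal P^s$ is empty: for every $(f,g)\in\HH^s$ there is $T>0$ such that $u^\epsilon$ converges in $C([0,T];H^s)$.
\end{enumerate}
\end{thm}

Part (2) is the theory of \cite{LS}; the new statement is (1). The limits in (1) were stated in \cite[Remark 1.1]{ST} for $\sigma\ge1$ and $s$ as in Theorem \ref{thm:ST}.

\begin{rem}\label{rem:loss}
If $s<\frac12-\frac1{2\sigma+1}$, the proof shows that for generic data in $\HH^s$ the family $u^\epsilon$ is unbounded in $L^\infty([0,T];H^{s'})$ for every $T>0$ and every $s'\in\R$.
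\end{rem}

In \cite{ST,CaGa,CG} the large norms are observed at times which tend to zero with $\epsilon$. Our construction gives divergence at each fixed time.

\begin{thm}\label{thm:time}
Let $\frac12<\sigma\le2$ and
\begin{equation}\label{range}
\max\Big\{0,\frac12-\frac1{2\sigma}\Big\}<s<\min\Big\{\frac12,\sconf\Big\}.
\end{equation}
For every $(f,g)$ in a dense $G_\delta$ subset of $\HH^s$ there is a sequence $\epsilon_m\to0$ such that
\[
\lim_{m\to\infty}\|u^{\epsilon_m}(t)\|_{H^s}=+\infty\qquad\text{for every }t\in(0,1].
\]
\end{thm}

For $\sigma\le1$, which includes the cubic equation, \eqref{range} is the whole interval $0<s<s_*$. For $\sigma>1$ we do not know whether Theorem \ref{thm:time} holds on this whole interval.

The same construction closes the gap left in \cite{CCT}, in all dimensions.

\begin{cor}\label{cor:Rd}
Let $d\ge2$, $\sigma>0$ and $\max\{0,\frac d2-\frac1\sigma\}\le s<\frac{d+1}4-\frac1{2\sigma}$. For every $\eta>0$ there are $f,g\in C_c^\infty(\R^d)$ and $t\in(0,\eta)$ such that the finite energy solution of $\partial_t^2u-\Delta u+F(u)=0$ on $\R^d$ with data $(f,g)$ satisfies
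\[
\|(f,g)\|_{H^s\times H^{s-1}}<\eta,\qquad \|u(t)\|_{H^s}>\eta^{-1}.
\]
\end{cor}

Let us describe the main ingredient. After a large Lorentz boost, the slices $\{t=\mathrm{const}\}$ are close to null hyperplanes. We therefore look for a solution whose $H^s$ norm on one null hyperplane is much larger than on a parallel one. We let three oscillating pulses collide. By resonance they create a fourth pulse, which travels at a small angle $1/M$ to the light rays contained in the hyperplanes. On a later hyperplane, this pulse is stretched by a factor $M^2$ and its frequency is divided by $M^2$. Its $H^s$ norm is thus multiplied by $M^{1-2s}$, which is large if $s<\frac12$. The pulse has to be followed far beyond its nonlinear time scale. This is possible because an irrationality condition excludes all other resonances, and because an isolated pulse has two conserved quantities which prevent its decay.

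The creation of a low mode by three resonant waves was used by Carles, Dumas and Sparber \cite{CDS} for Schr\"odinger equations in negative Sobolev spaces. The treatment of the phases as independent variables follows Joly, M\'etivier and Rauch \cite{JMR}, and the use of boosts goes back to \cite{LS}. The Baire argument is taken from \cite{ST}, where it is credited to Burq and G\'erard, and the superposition of profiles with disjoint supports from \cite{Le,ST}.

\section{Unstable profile}\label{sec:profile}

In this section $\sigma>0$ is arbitrary, and implicit constants in $\lesssim$ and $O(\cdot)$ depend only on $\sigma$. For a function of $(y,x_2)$ which is periodic in $x_2$, we denote by $\|\cdot\|_I^2$ the integral of its square over $y\in I$, averaged in $x_2$. Our goal is the following statement.

\begin{prop}\label{prop:null}
There are $C_0,Z>0$, depending only on $\sigma$, with the following property. Let $0\le s<\frac12$, $0<\delta<1$ and $K>0$. Then there exist $\lambda,Y>1$, $\ell,h\in(0,1)$ and a real solution $w(z,y,x_2)$ of
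\begin{equation}\label{nulleq}
4\partial_z\partial_yw-\partial_{x_2}^2w+\lambda F(w)=0\qquad\text{on }\{-\ell<z\le Z,\ y\le Y+1\},
\end{equation}
of class $C^1$ ($C^2$ if $\sigma>\frac12$), periodic in $x_2$ and vanishing for $y\le0$, such that $|w|\le5$ and
\begin{gather}
\|w(0)\|_{[0,Y+1]}\le C_0,\qquad \|\partial_yw(0)\|_{[0,Y+1]}\le C_0\lambda,\label{small}\\
\|w(z,\cdot+h,\cdot)-w(z)\|_{[0,Y-1]}\ge K(\lambda h)^s\qquad\text{for all }z\in[\delta Z,Z].\label{large}
\end{gather}
\end{prop}

The parameters will be chosen in the order $Z$, $\ell$, $M$, $Y$, $\lambda$.

\subsection{Explicit estimates for the resonant profile}

Fix an odd, compactly supported function $F_*$ of class $C^1$ ($C^2$ if $\sigma>\frac12$), with $uF_*(u)\ge0$ and $F_*=F$ on $[-5,5]$. Let $M$ be a positive odd multiple of $5$, and set
\[
c=\sqrt{1-M^{-2}},\qquad \omega=\big(\tfrac45,\tfrac35\big),\qquad\omega'=\big(c,\tfrac1M\big).
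\]
Note that $c-\frac45>\frac16$, that $\frac12M^{-2}\le1-c\le M^{-2}$, and that $\omega\cdot\omega'$ is irrational. On the torus with coordinates $(\phi,\theta_1,\theta_2)\in\T^3$ we introduce four phases and four speeds:
\begin{gather*}
\psi_1=\phi-\theta_1,\qquad\psi_2=\phi+\theta_1,\qquad\psi_3=\phi+\theta_2,\qquad\psi_4=\phi-\theta_2,\\
c_1=\tfrac45,\qquad c_2=-\tfrac45,\qquad c_3=-c,\qquad c_4=c.
\end{gather*}
They satisfy the resonance relation $\psi_1+\psi_2=\psi_3+\psi_4$. Any three of the phases are independent and uniformly distributed under the normalized Haar measure, whose integral we denote by $\E$. For a continuous function $H$ on this torus, let $\Pi_jH(\psi)$ be its mean over $\{\psi_j=\psi\}$. The $m$-th Fourier coefficient of $\Pi_jH$ is $\E[He^{-im\psi_j}]$.

Let $\mathcal A$ be the space of continuous real functions on $\T$ with $b(\psi+\pi)=-b(\psi)$. The operator $\partial_\psi^{-1}$ is bounded on $\mathcal A$. We fix a smooth $b\in\mathcal A$ with $|b|\le1$ and
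\[
\gamma:=\E\big[F\big(b(\psi_1)+b(\psi_2)+b(\psi_3)\big)e^{-i\psi_4}\big]\ne0.
\]
Such a function exists. Indeed, for $\varepsilon_j=\pm1$, the coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3$ in the multilinear expansion of $F(\varepsilon_1+\varepsilon_2+\varepsilon_3)$ is $\frac14(3^{2\sigma+1}-3)$. Hence $\gamma=(\frac2\pi)^3\frac14(3^{2\sigma+1}-3)>0$ for $b=\operatorname{sgn}\cos$, and it suffices to mollify this function.

We also fix $a\in C_c^\infty((-1,1))$ with $0\le a\le1$ and $a=1$ on $[-1+\beta,1-\beta]$, where $\beta\le\frac14$ will be chosen depending on $\sigma$. For a small $\ell>0$, set
\[
t_0=-40\ell,\qquad z=t-x_1+6\ell,\qquad y=t+x_1+73\ell,
\]
and define the incoming pulses by
\[
B_j^0(t,x_1,\psi)=a\Big(\frac{x_1-c_jt}\ell\Big)b(\psi)\quad(j=1,2,3),\qquad B_4^0=0.
\]
The profiles $B_j(t,x_1,\cdot)\in\mathcal A$, $t\ge t_0$, are defined by the system
\begin{equation}\label{system}
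B_j(t,x_1)=B_j^0(t,x_1)-\frac12\int_{t_0}^t\big[\partial_\psi^{-1}\Pi_jF_*(\BB)\big]\big(t',x_1-c_j(t-t')\big)\,dt',
\end{equation}
where $\BB(t,x_1,\phi,\theta)=\sum_jB_j(t,x_1,\psi_j)$. We define $\BB^0$ in the same way. The function $\BB$ changes sign under $\phi\mapsto\phi+\pi$, so that $\Pi_jF_*(\BB)\in\mathcal A$. It also changes sign under $\theta\mapsto\theta+(\pi,\pi)$.

Since $F_*$ is Lipschitz, the Picard iterates of \eqref{system} converge uniformly on bounded time intervals. On such intervals the solution is continuous and compactly supported in $x_1$. Since $F_*$ is bounded,
\begin{equation}\label{born}
\|B_j(t,x_1)-B_j^0(t,x_1)\|_{C^1(\T)}\lesssim t-t_0.
\end{equation}

\begin{lem}\label{lem:profile}
If $Z$, $\beta$ and $\ell\le Z/10$ are small enough, depending only on $\sigma$, then for every $M$:
\begin{enumerate}
\item $\BB=0$ when $z=0$ and $t\ge-2\ell$.
\item $|\BB|\le4$ when $z\le Z$.
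\item At the points $(t,ct+X)$ with $|X|\le\ell/2$ and $t\ge40\ell$, we have $B_1=B_2=B_3=0$ and $\|B_4\|_{L^2(\T)}\gtrsim\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Supports.} Suppose that $B_j=B_i=0$ at some point $(t,x_1)$, with $i\ne j$. There $F_*(\BB)$ depends only on the two remaining phases, which are independent of $\psi_j$. So $\Pi_jF_*(\BB)$ is a constant in $\mathcal A$, that is, zero. Consider the sets
\begin{align*}
V_j&=\{t\le-2\ell,\ |x_1-c_jt|\ge\ell\}\cup\{t\ge-2\ell,\ x_1\ge\tfrac45t+5\ell\},\qquad j=1,2,3,\\
V_4&=\{t\le-2\ell\}\cup\{t\ge-2\ell,\ z\le0\}.
\end{align*}
The function $B_j^0$ vanishes on $V_j$, and $V_j$ is invariant under backward translation at speed $c_j$. Moreover, each point of $V_j$ belongs to some $V_i$ with $i\ne j$. (For $j=4$, note that $V_1\cup V_2\supset\{t\le-2\ell\}$, and that $x_1\ge\frac45t+5\ell$ when $z\le0$ and $t\ge-2\ell$.) Hence the property ``$B_j=0$ on $V_j$ for all $j$'' is preserved by the Picard iteration, and it holds for the solution. This gives (1).

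\emph{An isolated pulse.} On a segment of speed $c$ along which $B_1=B_2=B_3=0$, the system reduces to $2\dot B_4=-\partial_\psi^{-1}F_*(B_4)$, where the dot is the derivative along the segment. Let $P_*(u)=\int_0^uF_*$. Then
\begin{equation}\label{conservation}
\begin{split}
\frac d{dt}\int_\T(\partial_\psi B_4)^2&=-\int_\T F_*(B_4)\partial_\psi B_4=0,\\
\frac d{dt}\int_\T P_*(B_4)&=-\frac12\int_\T F_*(B_4)\,\partial_\psi^{-1}F_*(B_4)=0.
\end{split}
\end{equation}

\emph{Proof of (2).} For $t\le5Z$, \eqref{born} gives $|\BB|\le3+O(Z)$. If $t\ge5Z$ and $z\le Z$, then $x_1\ge\frac45t+5\ell$, so only $B_4$ is present. Following the line of speed $c$ back to the time $5Z$, we stay in this region. By \eqref{conservation} and \eqref{born}, $\|B_4\|_{L^\infty}\lesssim\|\partial_\psi B_4\|_{L^2}\lesssim Z$ there. This proves (2) for small $Z$.

\emph{Proof of (3).} The points in question satisfy $x_1\ge\frac45t+5\ell$, so $B_1=B_2=B_3=0$ there. By \eqref{system} and \eqref{born}, the first Fourier coefficient of $B_4$ at the point $(40\ell,40c\ell+X)$ is
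\[
-\frac1{2i}\int_{-40\ell}^{40\ell}\Gamma(t)\,dt+O(\ell^2),\qquad\Gamma(t)=\E\Big[F\Big(\sum_{j=1}^3a_j(t)b(\psi_j)\Big)e^{-i\psi_4}\Big],
\]
where $a_j(t)=a\big((X+(c-c_j)t)/\ell\big)$ and $\frac16<c-c_j<2$. If one of the $a_j(t)$ vanishes, then $\Gamma(t)=0$. If all of them equal $1$, which is the case for $|t|\le\ell/8$, then $\Gamma(t)=\gamma$. The remaining times have measure at most $36\beta\ell$. So for small $\beta$ and $\ell$, this Fourier coefficient has modulus $\gtrsim\ell$.

At the time $40\ell$ we thus have $\|\partial_\psi B_4\|_{L^2}\lesssim\ell$ by \eqref{born}, and $\int P_*(B_4)\gtrsim\ell^{2\sigma+2}$. By \eqref{conservation} both bounds persist along the line. In particular $\|B_4\|_{L^\infty}\lesssim\ell$, and
\[
\ell^{2\sigma+2}\lesssim\int_\T|B_4|^{2\sigma+2}\lesssim\ell^{2\sigma}\|B_4\|_{L^2}^2.\qedhere
\]
\end{proof}

\subsection{Perturbative analysis}

For $x=(x_1,x_2)\in\R^2$ and $\lambda\ge1$, let $\theta_\lambda(x)=\lambda(\omega\cdot x,\omega'\cdot x)$. Let $u_\lambda$ be the solution on $[t_0,\infty)\times\R^2$ of
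\begin{equation}\label{ulambda}
\begin{cases}
\partial_t^2u_\lambda-\Delta u_\lambda+\lambda F_*(u_\lambda)=0,\\
(u_\lambda,\partial_tu_\lambda)(t_0,x)=(\BB^0,\lambda\partial_\phi\BB^0)\big(t_0,x_1,0,\theta_\lambda(x)\big).
\end{cases}
\end{equation}
It is $2\pi M/\lambda$-periodic in $x_2$. For a function $H(t,x_1,\phi,\theta)$ we write
\[
H^\lambda(t,x_1,\theta)=H(t,x_1,\lambda(t-t_0),\theta).
\]

\begin{lem}\label{lem:optics}
The function $u_\lambda$ is of class $C^1$ ($C^2$ if $\sigma>\frac12$). For fixed $\ell$, $M$ and $T$,
\[
\lim_{\lambda\to\infty}\ \sup_{t_0\le t\le T,\ x\in\R^2}\big|u_\lambda(t,x)-\BB^\lambda(t,x_1,\theta_\lambda(x))\big|=0.
\]
\end{lem}

\begin{proof}
In this proof the constants $C$ may depend on everything except $\lambda$.

\emph{Step 1: the lifted equation.} We look for $u_\lambda(t,x)=U(t,x_1,\theta_\lambda(x))$, with $U(t)$ defined on $\R\times\T^2$. Let $(\xi,n)\in\R\times\Z^2$ be the Fourier variables. Then $\sqrt{-\Delta}$ becomes the Fourier multiplier
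\[
\Omega=|(\xi,0)+\lambda k(n)|,\qquad k(n)=n_1\omega+n_2\omega',
\]
and we solve
\begin{equation}\label{lifted}
U=U^0-\mathcal K_\lambda F_*(U),\qquad\mathcal K_\lambda H(t)=\lambda\int_{t_0}^t\frac{\sin((t-t')\Omega)}\Omega H(t')\,dt',
\end{equation}
where $U^0$ is the free solution with data $(\BB^0,\lambda\partial_\phi\BB^0)|_{t=t_0,\phi=0}$. By Poisson's formula for the wave equation in $\R^2$, the operator $\sin(t\Omega)/\Omega$ is a superposition of translations against a compactly supported positive measure of mass $t$. So Picard iteration gives a global solution $U$ with the regularity of $F_*$ and with $U(t)$ compactly supported, and its restriction solves \eqref{ulambda}.

Both $U$ and $F_*(U)$ change sign under $\theta\mapsto\theta+(\pi,\pi)$. Hence only the modes with $n_1+n_2$ odd occur, and we restrict to them. As $3M/5$ is odd, the second component of $k(n)$ is then an odd multiple of $1/M$. Therefore
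\begin{equation}\label{gap}
\frac1M\le\frac\Omega\lambda\le C\langle(\xi,n)\rangle,\qquad\|\mathcal K_\lambda H(t)\|_{L^2}\le M\int_{t_0}^t\|H(t')\|_{L^2}\,dt'.
\end{equation}

\emph{Step 2: convergence in $L^2$.} Write \eqref{system} as $\BB=\BB^0-\mathcal KF_*(\BB)$, where $\mathcal K$ is linear. We claim that
\begin{equation}\label{averaging}
\mathcal K_\lambda(H^\lambda)-(\mathcal KH)^\lambda\to0\quad\text{in }C([t_0,T];L^2(\R\times\T^2)),\qquad H=F_*(\BB).
\end{equation}
The Fej\'er means of $H$ in $(\phi,\theta)$ converge uniformly. By \eqref{gap}, it thus suffices to treat $H=H_0(t,x_1)e^{i(m\phi+n\cdot\theta)}$ with $m$ and $n_1+n_2$ odd. The Fourier transform in $x_1$ of $\mathcal K_\lambda(H^\lambda)$ is then
\[
e^{i(m\lambda(t-t_0)+n\cdot\theta)}\sum_\pm\frac{\pm\lambda}{2i\Omega}\int_{t_0}^te^{i(t-t')(\pm\Omega-\lambda m)}\widehat{H_0}(t',\xi)\,dt'.
\]
For fixed $\xi$ we have $\Omega=\lambda|k(n)|+\xi k_1(n)/|k(n)|+o(1)$. By the Riemann--Lebesgue lemma, a term of the sum tends to zero, uniformly in $t$, unless $m=\pm|k(n)|$. Now
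\[
|k(n)|^2=n_1^2+n_2^2+2n_1n_2\,\omega\cdot\omega',
\]
and $\omega\cdot\omega'$ is irrational. So $|m|=|k(n)|$ if and only if $n_1n_2=0$ and $|m|=|n|$, which means that $m\phi+n\cdot\theta=m\psi_j$ for some $j$. In that case $k_1(n)=-mc_j$, and the sum tends to
\[
\frac1{2im}\int_{t_0}^te^{-i(t-t')c_j\xi}\widehat{H_0}(t',\xi)\,dt'.
\]
This is the contribution of the mode to $\mathcal KH$, and \eqref{averaging} follows by dominated convergence in $\xi$.

Similarly, for a mode $e^{im\psi_j}$ of the data, the free evolution is multiplication by
\[
\cos((t-t_0)\Omega)+\frac{i\lambda m}\Omega\sin((t-t_0)\Omega)=e^{i(t-t_0)(\lambda m-c_j\xi)}+o(1).
\]
Hence $U^0-(\BB^0)^\lambda\to0$ in $C([t_0,T];L^2)$. Subtracting the two integral equations and using \eqref{gap}, we obtain
\[
\|(U-\BB^\lambda)(t)\|_{L^2}\le o(1)+C\int_{t_0}^t\|(U-\BB^\lambda)(t')\|_{L^2}\,dt'.
\]
By Gronwall's inequality, $U-\BB^\lambda\to0$ in $C([t_0,T];L^2)$.

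\emph{Step 3: equicontinuity.} On $\R\times\T^2$ we have $\|F_*(U)\|_{H^1}\le C\|U\|_{H^1}$. So \eqref{lifted} and \eqref{gap} give
\[
M^{-1}\|U(t)\|_{H^1}\le\|\lambda^{-1}\Omega U(t)\|_{H^1}\le C+C\int_{t_0}^t\|U(t')\|_{H^1}\,dt',
\]
and thus $\|\lambda^{-1}\Omega U(t)\|_{H^1}\le C$ on $[t_0,T]$. For fixed $\xi$, the numbers $\Omega/\lambda\ge1/M$ are the lengths of distinct points of a translate of the lattice $\Z\omega+\Z\omega'$. Hence $\sum_n(\Omega/\lambda)^{-9/4}\le C$. By \eqref{gap} again,
\[
\sum_n\int\langle(\xi,n)\rangle^{-3/2}(\Omega/\lambda)^{-2}\,d\xi\le C\int\langle\xi\rangle^{-5/4}\sum_n(\Omega/\lambda)^{-9/4}\,d\xi\le C.
\]
By the Cauchy--Schwarz inequality, $\langle(\xi,n)\rangle^{1/4}\widehat U(t)$ is bounded in $L^1$, so $U(t)$ is bounded in $C^{1/4}(\R\times\T^2)$. Therefore the functions $(U-\BB^\lambda)(t)$ are uniformly equicontinuous. As they tend to zero in $L^2$ uniformly in $t$, they tend to zero uniformly.
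\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Take $Z,\beta,\ell$ as in Lemma \ref{lem:profile}, with $\ell\le\delta Z/10$. The data in \eqref{ulambda} are supported in $\{x_1\ge-33\ell\}$, so $u_\lambda=0$ for $y\le0$. The region $\{z>-\ell,\ y\ge0\}$ is contained in $\{t>t_0\}$. We let $w$ be $u_\lambda$, written in the variables $(z,y,x_2)$, in this region, and $w=0$ for $y\le0$.

Let $M$ and $Y$ be fixed for the moment. By Lemmas \ref{lem:profile}(2) and \ref{lem:optics}, for large $\lambda$ we have $|w|\le5$ on the domain of \eqref{nulleq}. Thus $F_*(w)=F(w)$ there, and \eqref{nulleq} holds.

On $\{z=0\}$, the profile $\BB$ is supported in $t_0\le t\le-2\ell$. So Lemma \ref{lem:optics} gives $\|w(0)\|^2_{[0,Y+1]}\lesssim\ell+o(1)$ as $\lambda\to\infty$. The energy
\[
\int_\R\Big(\frac12|\nabla_{t,x}u_\lambda|^2+\lambda P_*(u_\lambda)\Big)dx_1,
\]
averaged in $x_2$, is $O(\lambda^2)$ at $t=t_0$ when $\lambda\ge1/\ell$. It bounds the energy flux through $\{z=0\}$, which is at least $\|\partial_yw(0)\|_{[0,Y+1]}^2$. (If $u_\lambda$ is only $C^1$, the energy identity is justified by mollification.) This proves \eqref{small}.

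Let now $z\in[\delta Z,Z]$ and $|X|\le\ell/2$. The line $x_1=ct+X$ meets the level $z$ at the time
\[
t=\frac{z+X-6\ell}{1-c}\ge3\ell M^2\ge40\ell.
\]
As $X$ varies, the coordinate $y=(1+c)t+X+73\ell$ of this point describes an interval $I_z$ of length $2\ell/(1-c)\ge2\ell M^2$. We choose $Y$ so that all these intervals lie in $[0,Y-1]$, and we set
\[
h=\frac{2\pi}{\lambda(1-c)}\le\frac{4\pi M^2}\lambda.
\]
After the substitution $\phi=\lambda(t-t_0)$, $\theta=\theta_\lambda(x)$, the fourth phase is
\[
\psi_4=\lambda\Big(\frac{1-c}2y+\frac{1+c}2z-\frac{x_2}M\Big)+\mathrm{const}.
\]
So the shift $y\mapsto y+h$ changes $\psi_4$ by $\pi$, while it changes $(t,x_1)$ by $o(1)$. By Lemma \ref{lem:optics}, Lemma \ref{lem:profile}(3) and the uniform continuity of $\BB$,
\[
w(z,y+h,x_2)-w(z,y,x_2)=-2B_4(t,x_1,\psi_4)+o(1),
\]
uniformly for $z\in[\delta Z,Z]$ and $y\in I_z$. Averaging in $x_2$ amounts to averaging in $\psi_4$. Hence, for large $\lambda$, Lemma \ref{lem:profile}(3) gives
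\[
\|w(z,\cdot+h,\cdot)-w(z)\|_{[0,Y-1]}\gtrsim\ell^{3/2}M\gtrsim\ell^{3/2}M^{1-2s}(\lambda h)^s.
\]
Since $s<\frac12$ and $\ell$ does not depend on $M$, we obtain \eqref{large} by taking $M$ large, and then $\lambda$ large.
\end{proof}

\section{Proof of the main theorems}

We return to $\T^3$ and $\frac12<\sigma\le2$, and we identify functions on $\T^3$ with periodic functions on $\R^3$. We use the following standard facts. Data in $\HH^2$ generate a global solution, which is continuous in $(t,x)$ and depends continuously on the data in $C([0,T];H^1)$. Two such solutions whose data agree on a ball agree on the cone above that ball. The solution of $(\partial_t^2-\Delta)R=H$ with zero data is given by Kirchhoff's formula
\begin{equation}\label{kirchhoff}
R(t,x)=\frac1{4\pi}\int_0^t(t-t')\int_{S^2}H\big(t',x+(t-t')\vartheta\big)\,d\vartheta\,dt'.
\end{equation}
Finally, by Plancherel's theorem,
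\begin{equation}\label{difference}
\|u(\cdot+x_0)-u\|_{L^2}\le2|x_0|^s\|u\|_{H^s},\qquad0\le s\le1.
\end{equation}

We first boost the solution of Section \ref{sec:profile} and send it through a regular background.

\begin{prop}\label{prop:beam}
Assume \eqref{range}. Let $(v_0,v_1)\in\HH^2$ and $\delta,\eta\in(0,1)$. There is $(f,g)\in\HH^2$, supported in $B(0,\eta)$, with $\|(f,g)\|_{\HH^s}\le\eta$, such that the solution $u$ with data $(v_0+f,v_1+g)$ satisfies
\[
\inf_{\delta\le t\le1}\|u(t)\|_{H^s}>\eta^{-1}.
\]
\end{prop}

\begin{proof}
Let $w$ be given by Proposition \ref{prop:null}, with $K$ to be chosen, and extend it by zero to all of $\{y\le0\}$. We introduce a new parameter $N\to\infty$. The symbols $O$ and $o$ refer to this limit and may depend on $w$ and $(v_0,v_1)$, whereas $\lesssim$ depends only on $\sigma$ and $s$. Set $\alpha=Z/2$, $A=(\alpha\lambda N)^{\frac1{2\sigma}}$, $x'=(x_2,x_3)$ and
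\[
w_N(t,x)=A\,w\big(\alpha(t-x_1),\,N(t+x_1),\,\sqrt{\alpha N}\,x_2\big).
\]
If $0\le t\le1$ and $0\le N(t+x_1)\le Y+1$, the first argument of $w$ equals $Zt+O(1/N)$ and lies in $(-\ell,Z]$. So $w_N$ is a $C^2$ solution of the equation in \eqref{NLW} on $\{0\le t\le1,\ N(t+x_1)\le Y+1\}$.

\emph{Step 1: the data.} Let $\chi_1\in C^\infty(\R)$ equal $1$ on $(-\infty,Y]$ and $0$ on $[Y+1,\infty)$, with $|\chi_1|,|\chi_1'|\le2$. Let $\chi_2\in C_c^\infty((-2,2)^2)$ equal $1$ on $[-1,1]^2$. For $N^{-1/2}\ll r\ll1$, put $\chi(x)=\chi_1(Nx_1)\chi_2(x'/r)$ and
\[
f=\chi\,w_N(0),\qquad g=\partial_{x_1}f+q,\qquad q=\chi\,(\partial_t-\partial_{x_1})w_N(0).
\]
Near points around which $\chi=1$, these are the Cauchy data of $w_N$. Note that $(\partial_t-\partial_{x_1})w_N=2\alpha A\,\partial_zw$. Since $r\sqrt N\to\infty$, the range of $x_2$ contains many periods, and \eqref{small} gives, for large $N$,
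\[
\|f\|_{L^2}\lesssim ArN^{-1/2},\qquad\|f\|_{H^1}\lesssim Ar\lambda N^{1/2},\qquad\|q\|_{L^2}=O(ArN^{-1/2}).
\]
As $s>0$, interpolation yields $\|(f,g)\|_{\HH^s}\le C_1Ar\lambda^sN^{s-1/2}$ for large $N$, with $C_1=C_1(\sigma,s)$. We define $r$ by
\begin{equation}\label{width}
C_1Ar\lambda^sN^{s-1/2}=\eta.
\end{equation}
Then $r$ is a constant multiple of $N^{\frac12-\frac1{2\sigma}-s}$, and $r\sqrt N$ is a constant multiple of $N^{\sconf-s}$. So $N^{-1/2}\ll r\ll1$ holds by \eqref{range}, and the support of $(f,g)$ shrinks to the origin.

\emph{Step 2: comparison with $w_N$.} Let $\mathcal D$ be the union of the backward light cones, cut at $t=0$, issued from the points of
\[
\mathcal D_0=\{0\le t\le1,\ 0\le t+x_1\le Y/N,\ |x_2|,|x_3|\le r/2\}.
\]
On $\mathcal D$ we have $t+x_1\le Y/N$, and the base of $\mathcal D$ lies in $(-\pi,\pi)^3$. Suppose that $(0,\tilde x)$ is in the cone of $(t,x)\in\mathcal D_0$ and that $\tilde x_1\ge0$. Then
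\[
|\tilde x'-x'|^2\le(t+x_1-\tilde x_1)(t-x_1+\tilde x_1)\le2Y/N\ll r^2.
\]
If instead $\tilde x_1\le0$, then $f$, $g$ and the data of $w_N$ all vanish at $\tilde x$. Hence $(f,g)$ agrees with the Cauchy data of $w_N$ on the base of $\mathcal D$.

Let $v$ be the solution with data $(v_0,v_1)$, let $L=\|v\|_{L^\infty([0,1]\times\T^3)}$, and set $R=u-v-w_N$. On $\mathcal D$, the function $R$ has zero data and solves
\[
(\partial_t^2-\Delta)R=H:=F(v)+F(w_N)-F(v+w_N+R).
\]
For $t+x_1\le0$ we have $w_N=0$ and $u=v$, so $R=H=0$. On a time interval on which $|R|\le A$ in $\mathcal D$, we have $|H|\le CN(|R|+L)$ with $C$ independent of $N$, because $|w_N|\le5A$ and $A^{2\sigma}=\alpha\lambda N$. On such an interval, let $Q(\tau)$ be the supremum of $|R|$ over $\mathcal D\cap\{t+x_1\le\tau\}$. In \eqref{kirchhoff} the variable $\vartheta_1$ is uniformly distributed on $[-1,1]$. Since $t\le1$, it follows that
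\[
Q(\tau)\le\frac{CN}2\int_0^\tau\big(Q(\tau')+L\big)\,d\tau',\qquad0\le\tau\le Y/N.
\]
Thus $Q\le Le^{CY}$, which is much smaller than $A$. By a continuity argument in time, $u-w_N=O(1)$ on all of $\mathcal D$.

\emph{Step 3: the lower bound.} Let $\delta\le t\le1$, $y=N(t+x_1)\in[0,Y-1]$ and $|x_2|,|x_3|\le r/2$. By Step 2, uniformly on this set,
\[
u\big(t,x_1+\tfrac hN,x'\big)-u(t,x)=A\big[w(Zt,y+h,\sqrt{\alpha N}x_2)-w(Zt,y,\sqrt{\alpha N}x_2)+o(1)\big].
\]
By \eqref{difference}, \eqref{large} and \eqref{width}, for large $N$,
\[
\|u(t)\|_{H^s}\gtrsim(N/h)^sArN^{-1/2}K(\lambda h)^s=K\eta/C_1.
\]
It remains to choose $K$ large in terms of $\eta$, $\sigma$ and $s$.
\end{proof}

The next statement covers every $s<s_*$. The two additional mechanisms in its proof are those of \cite{CCT}, in the localized form that we need.

\begin{prop}\label{prop:local}
Let $s<s_*$ and $0<\eta<1$. There exist $(f,g)\in\HH^2$ supported in $B(0,\eta)$ and $t\in(0,\eta)$ such that $\|(f,g)\|_{\HH^s}\le\eta$ and the corresponding solution satisfies $\|u(t)\|_{H^s}>\eta^{-1}$. If $s<\frac12-\frac1{2\sigma+1}$, the last norm can be replaced by that of $H^{s'}$, for any given $s'\in\R$.
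\end{prop}

\begin{proof}
The following three cases cover all $s<s_*$.

\emph{Case 1: $\sigma\le1$ and $0<s<s_*$.} Apply Proposition \ref{prop:beam} with $(v_0,v_1)=0$ and $\delta=\eta/2$.

\emph{Case 2: $0<s<s_c$.} Let $V$ solve $V''+F(V)=0$ with $V(0)=1$, $V'(0)=0$. It is periodic with mean zero. Let $\varphi\ge0$ be a nonzero smooth function supported in the unit ball, with $\nabla\varphi\ne0$ almost everywhere on $\{\varphi>0\}$, and set $W(t,x)=\varphi(x)V(t\varphi(x)^\sigma)$.

The image under $\varphi^\sigma$ of the Lebesgue measure on $\{\varphi>0\}$ is absolutely continuous. So by the Riemann--Lebesgue lemma, as $t\to\infty$, $W(t)$ tends weakly to zero in $L^2$ while $\|W(t)\|_{L^2}$ has a positive limit. By Rellich's theorem, $[W(t)]_s\to\infty$, where
\[
[W]_s^2=\iint_{B(0,2)\times B(0,2)}\frac{|W(x)-W(\tilde x)|^2}{|x-\tilde x|^{3+2s}}\,dx\,d\tilde x.
\]
Let $u_n$ be the solution with data $(A_n\varphi(nx),0)$, where $A_n=\eta'n^{3/2-s}$ and $\eta'$ is so small that these data have norm at most $\eta$ in $\HH^s$. Write $u_n(t,x)=A_nW_n(A_n^\sigma t,nx)$. Then
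\[
\partial_t^2W_n-\nu_n^2\Delta W_n+F(W_n)=0,\qquad\nu_n=nA_n^{-\sigma}\to0,
\]
because $s<s_c$. By Kirchhoff's formula, on bounded time intervals and for $x\in B(0,3)$,
\[
W_n(t,x)=\varphi(x)+O(\nu_n)-\frac1{4\pi}\int_0^t(t-t')\int_{S^2}F\big(W_n(t',x+\nu_n(t-t')\vartheta)\big)\,d\vartheta\,dt'.
\]
The function $W$ solves this equation with $\nu_n=0$, and both functions vanish for $2\le|x|\le4$ when $n$ is large. Gronwall's inequality and a continuity argument show that $W_n\to W$ uniformly on $[0,T]\times B(0,3)$, for each $T$. By Fatou's lemma,
\[
\liminf_{n\to\infty}\|u_n(TA_n^{-\sigma})\|_{H^s}\gtrsim\eta'\liminf_{n\to\infty}[W_n(T)]_s\ge\eta'[W(T)]_s.
\]
We take $T$ large, and then $n$ large.

\emph{Case 3: $s<\frac12-\frac1p$, where $p=2\sigma+1>2$.} Since $s'$ is arbitrary, we may assume $s\ge0$. Take $\varphi\in C_c^\infty((0,1))$ with $\varphi\ge0$ and $\int\varphi^p=1$. For $0<\kappa<1$, let $\Theta$ be the $1$-periodic function equal to $\kappa^{-1/p}\varphi(\cdot/\kappa)$ on $[0,1]$. Let $W(t,x_1)=\Theta(x_1-t)+R(t,x_1)$ solve
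\[
\partial_t^2W-\partial_{x_1}^2W+\mu F(W)=0,\qquad(R,\partial_tR)|_{t=0}=0,
\]
with $\mu>0$ small and independent of $\kappa$. Since $\int_0^1\Theta^p=1$, d'Alembert's formula gives $\sup|R|\lesssim\mu(1+\sup|R|^p)$ on any interval $[0,t]\subset[0,1]$. Hence $|R|\lesssim\mu$ for $0\le t\le1$. As $\int_0^1\Theta^{p-1}\le1$, the mean $\bar R$ of $R$ satisfies
\[
\bar R''=-\mu\int_0^1F(W)\,dx_1=-\mu(1+O(\mu)).
\]
The mean of $\Theta$ is $O(\kappa^{1-1/p})$. So we can fix $\mu$ such that, for all small $\kappa$, $W(1)$ has mean at most $-\mu/8$, and $\int_0^1|W(1)|\lesssim1$.

Let $\chi\in C_c^\infty(B(0,\eta))$ equal $1$ on $B(0,\eta/2)$, and set
\[
A_n=(\mu n^2)^{\frac1{2\sigma}},\qquad f=A_n\chi(x)\Theta(nx_1),\qquad g=-\partial_{x_1}f.
\]
For large $n$, finite propagation speed gives $u(1/n,x)=A_nW(1,nx_1)$ on $B(0,\eta/4)$. Fix $\zeta\in C_c^\infty(B(0,\eta/4))$ of integral one. Then, uniformly in small $\kappa$,
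\[
\int u(1/n,x)\zeta(x)\,dx\le A_n\big(-\mu/8+O(1/n)\big)\longrightarrow-\infty.
\]
We fix $n$ so large that $\|u(1/n)\|_{H^{s'}}>\eta^{-1}$. Finally,
\[
\|(f,g)\|_{\HH^s}\lesssim\|f\|_{L^2}^{1-s}\|f\|_{H^1}^s\le C(n,\eta)\,\kappa^{\frac12-\frac1p-s},
\]
which is at most $\eta$ for small $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) We have $\mathcal P^s=\bigcap_{m\ge1}\mathcal O_m$, where
\[
\mathcal O_m=\bigcup_{0<\epsilon<1/m}\big\{(f,g)\in\HH^s:\ \|u^\epsilon\|_{L^\infty([0,1/m];H^s)}>m\big\}.
\]
Convolution with $\rho_\epsilon$ is bounded from $\HH^s$ to $\HH^2$, so $\mathcal O_m$ is open. For data in $\HH^2$, the regularized data converge in $\HH^2$. Hence $\mathcal O_m$ contains every datum in $\HH^2$ whose solution has norm larger than $m$ in $L^\infty([0,1/m];H^s)$.

Smooth data vanishing near the origin are dense in $\HH^1$, and hence in $\HH^s$. Let $(v_0,v_1)$ be such a datum, with solution $v$, and let $(f,g)$ and $u$ be given by Proposition \ref{prop:local}. For small $\eta$, the functions $v$ and $u$ have disjoint supports for $0\le t\le\eta$. On this interval $v+u$ is therefore the solution with data $(v_0+f,v_1+g)$, and these data belong to $\mathcal O_m$ if $\eta$ is small enough. So $\mathcal O_m$ is dense, and Baire's theorem shows that $\mathcal P^s$ is a dense $G_\delta$ set. Replacing $H^s$ by $H^{-m}$ in the definition of $\mathcal O_m$, we obtain Remark \ref{rem:loss}.

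To obtain limits, choose disjoint balls $B(x^k,4r_k)$, $k\ge1$, on which $(v_0,v_1)$ vanishes. Let $\chi_k\in C_c^\infty(B(x^k,3r_k))$ equal $1$ on $B(x^k,2r_k)$, and let $C_k$ be its norm as a multiplier on $H^s$. Let $(f_k,g_k)$, $u_k$, $t_k$ be given by Proposition \ref{prop:local}, translated to $x^k$, with the parameter
\[
\eta_k=\min\{r_k/2,\ 2^{-k}\eta,\ (kC_k)^{-1}\}.
\]
The datum $(v_0,v_1)+\sum_k(f_k,g_k)$ is within distance $\eta$ of $(v_0,v_1)$ in $\HH^s$. For fixed $k$ and small $\epsilon$, its regularization agrees with $\rho_\epsilon*(f_k,g_k)$ on $B(x^k,7r_k/2)$. By finite propagation speed and continuous dependence,
\[
\chi_ku^\epsilon(t_k)\to\chi_ku_k(t_k)=u_k(t_k)\quad\text{in }H^s.
\]
So $\liminf_{\epsilon\to0}\|u^\epsilon(t_k)\|_{H^s}\ge k$. As $t_k\to0$, the norm $\|u^\epsilon\|_{L^\infty([0,T];H^s)}$ tends to infinity for every $T>0$.

(2) The case $s=1$ is the well-posedness in the energy space. For $s_*\le s<1$ we recall the argument of \cite{LS}. On $[0,T]$ with $T\le1$, the Strichartz estimates, which pass to $\T^3$ by finite propagation speed, read
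\[
\|u\|_{L^\infty H^s}+\|u\|_{L^{q_1}L^{q_2}}\lesssim\|(u,\partial_tu)(0)\|_{\HH^s}+\|(\partial_t^2-\Delta)u\|_{L^{\frac2{1+s}}L^{\frac2{2-s}}},
\]
for $q_1,q_2\in(2,\infty)$ with $\frac1{q_1}+\frac1{q_2}\le\frac12$ and $\frac1{q_1}+\frac3{q_2}=\frac32-s$. They control the norm of $S=L^{2/s}L^{2/(1-s)}$. They also control the norm of $L^{4\sigma}_{t,x}$, because $s\ge s_*$. Indeed, both exponents of $S$ are at least $4\sigma$ if $s\le\frac12$, and for $s\ge\frac12$ we can take $q_1=q_2=\frac8{3-2s}\ge4\sigma$. By H\"older's inequality,
\[
\|F(u)-F(\tilde u)\|_{L^{\frac2{1+s}}L^{\frac2{2-s}}}\lesssim\big(\|u\|_{L^{4\sigma}_{t,x}}^{2\sigma}+\|\tilde u\|_{L^{4\sigma}_{t,x}}^{2\sigma}\big)\|u-\tilde u\|_S.
\]
For small $T$, the free solutions issued from a small neighbourhood of $(f,g)$ are bounded in $S$ and as small as we wish in $L^{4\sigma}_{t,x}$. Since $2\sigma>1$, the contraction principle gives a Lipschitz flow from this neighbourhood to $C([0,T];H^s)$. By uniqueness it agrees with the global flow on $\HH^2$ data. Hence $u^\epsilon$ converges in $C([0,T];H^s)$.
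\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
For $m\ge2$, the set
\[
\bigcup_{0<\epsilon<1/m}\Big\{(f,g)\in\HH^s:\ \inf_{1/m\le t\le1}\|u^\epsilon(t)\|_{H^s}>m\Big\}
\]
is open. As above, it contains every datum in $\HH^2$ whose solution satisfies the same inequality. So it is dense, by Proposition \ref{prop:beam}. The intersection of these sets has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Rd}]
The hypothesis implies $\sigma<\frac2{d-1}$ and $0\le s<\frac12$. So the equation is energy-subcritical and globally well-posed in $H^1\times L^2$ \cite{GV}, and Proposition \ref{prop:null} applies. We repeat the proof of Proposition \ref{prop:beam} with $v=0$, $\delta=\eta/2$ and $x'\in\R^{d-1}$. The data $(f,g)$ now belong to $C_c^1\times C_c^0$, and the factor $r$ in the norms becomes $r^{(d-1)/2}$. With this change, \eqref{width} gives
\[
(r\sqrt N)^{\frac{d-1}2}=\mathrm{const}\cdot N^{\frac{d+1}4-\frac1{2\sigma}-s}\to\infty.
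\]
The condition $r\ll1$ is not needed on $\R^d$.

The term $q$ remains negligible in Step 1 when $s=0$. Indeed, it is supported in a slab of width $O(1/N)$, so that $\|q\|_{H^{-1}}=O(N^{-1/2})\|q\|_{L^2}$ by duality and the trace theorem. In Step 2, local uniqueness in light cones gives directly $u=w_N$ on $\mathcal D$. Step 3 is unchanged. Finally, the continuity of the flow in the energy space allows us to replace $(f,g)$ by nearby data in $C_c^\infty\times C_c^\infty$.
\end{proof}

\end{document}
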